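\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
\newcommand{\DSum}{\mathsf{DSum}}
\newcommand{\safe}[1]{\mathit{SafetyCl}(#1)}
\newcommand{\cosafe}[1]{\mathit{CoSafetyCl}(#1)}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\PTime}{\textsc{PTime}}
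\newcommand{\Subject}[1]{\medskip\noindent\textbf{#1.}}

\title[Safety, Co-Safety, and Co-Liveness of Quantitative Automata]{The Complexity of Safety, Co-Safety, and Co-Liveness of Quantitative Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boker, Henzinger, Mazzocchi, and Sara\c{c} showed that the safety of a nondeterministic limit-average automaton can be decided in exponential space. We prove that the problem is \PSpace-complete. We then classify co-safety, co-liveness, and the second level of the quantitative safety-progress hierarchy for all seven common value functions. Every nontrivial problem is \PSpace-complete, with three undecidable exceptions: the co-liveness of $\LimInfAvg$-automata, the co-liveness of $\LimSupAvg$-automata, and whether a $\LimSupAvg$-automaton expresses a $\LimSup$-property.

We also answer the two other questions left open in their work. First, the countable suprema of safety properties are exactly the $\LimInf$-properties over every totally-ordered value domain, but not over every lattice. Second, a deterministic limit-average automaton need not have a deterministic safety-liveness decomposition, and whether it has one is decidable in polynomial time.
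\end{abstract}

\maketitle

\section{Introduction}

\Subject{Quantitative safety and liveness}
A quantitative property assigns a value to each infinite trace. It is \emph{safe} if every false lower bound on this value is refuted by a finite prefix, and \emph{co-safe} if the same holds for upper bounds. \emph{Liveness} and \emph{co-liveness} lie at the opposite extremes. Above safety and co-safety sit the $\LimInf$- and $\LimSup$-properties, whose values are lower and upper limits of estimates made on prefixes. This theory was developed by Boker, Henzinger, Mazzocchi, and Sara\c{c}~\cite{BHMS25}.

\Subject{Quantitative safety and liveness in automata}
For nondeterministic quantitative automata, \cite{BHMS25} determines the complexity of safety and liveness in all cases but one. The safety check of limit-average automata is shown to be \PSpace-hard and in \textsc{ExpSpace}. The difficulty is that equivalence of these automata is undecidable, so their algorithm first determinizes the safety closure. Co-safety and co-liveness are left open. They do not follow by duality, because nondeterminism is resolved by a supremum.

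\Subject{Example}
A device should produce the trace $(\texttt{on}\;\texttt{off})^\omega$. One branch of a limit-average automaton charges $1$ for \texttt{on} and $0$ for \texttt{off}. A second branch charges $0$ until the device deviates from its schedule, and $1$ per step from then on. The intended trace has value $1/2$ and all others have value $1$, so the automaton is co-safe. Yet the first branch alone is not co-safe, and $1/2$ is not the highest cycle mean of any component. A co-safety check must therefore consider how runs interact.

\Subject{Contributions and overview}
Our main result is the classification in Table~\ref{tbl}. In particular, \emph{the safety and the co-safety of nondeterministic limit-average automata are both \PSpace-complete, whereas their co-liveness is undecidable.}

First, we consider arbitrary properties (Sections~\ref{sec:prelim} and~\ref{sec:hierarchy}). It is conjectured in~\cite[\S4.2]{BHMS25} that every countable supremum of safety properties is a $\LimInf$-property. We prove this for totally-ordered domains and refute it in general.

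Second, we turn to automata. We enclose a limit-average automaton between two $\LimInf$-automata, and show that it equals the upper one only if the two coincide (Section~\ref{sec:envelopes}). This reduces safety, in polynomial time, to the equivalence of $\LimInf$-automata (Section~\ref{sec:safety}). Applied to a product with the subset automaton, the same tool yields witnesses of exponential length against co-safety and against membership in the second level (Section~\ref{sec:cosafety}). The remaining three problems are undecidable (Section~\ref{sec:coliveness}). Finally, we determine which deterministic limit-average automata have deterministic safety-liveness decompositions (Section~\ref{sec:decomp}).

\Subject{Related work}
The \textsc{ExpSpace} bound of~\cite{BHMS25} is also the one reported for the tool QuAK~\cite{QuAK25}, and we know of no better one. Our lower envelope builds on the constant-function check of~\cite[\S7]{BHMS25}, which reweights transitions by Johnson's potentials. QuAK implements that check through the universality of $\LimInf$-automata~\cite{QuAK25}. We reweight each component separately and compare the result with a nonconstant function.

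The product with the subset automaton is the augmented subset construction of Boker and Kupferman~\cite{BK12}, who use it to turn B\"uchi automata into co-B\"uchi automata. Our loop conditions are quantitative analogs of Landweber's~\cite{Lan69}. The entries of Table~\ref{tbl} for value functions other than the limit averages follow by standard methods, and we include them for completeness.

Universality of limit-average automata is undecidable~\cite{DDGRT10}. Our reductions use the familiar encoding in which runs detect errors in the computation of a counter machine~\cite{DDGRT10,ABK11}. Lastly, the real-valued case of the conjecture above follows from a theorem of Elekes et al.~\cite{EFKNPP}. Their proof rounds values to dyadic grids, which are unavailable in an arbitrary total order.

\begin{table}[t]
\centering\small
\begin{tabular}{lccccccc}
\toprule
 & $\Inf$ & $\Sup$ & $\LimInf$ & $\LimSup$ & $\LimInfAvg$ & $\LimSupAvg$ & $\DSum$\\
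\midrule
Safety & yes$^\dagger$ & C$^\dagger$ & C$^\dagger$ & C$^\dagger$ & \textbf{C} & \textbf{C} & yes$^\dagger$\\
Co-safety & C & yes$^\dagger$ & C & C & \textbf{C} & \textbf{C} & yes$^\dagger$\\
Obligation & yes & yes & C & C & \textbf{C} & \textbf{C} & yes\\
$\LimInf$-property & yes & yes & yes & C & yes & \textbf{C} & yes\\
$\LimSup$-property & yes & yes & C & C & \textbf{C} & \textbf{U} & yes\\
Liveness & C$^\dagger$ & C$^\dagger$ & C$^\dagger$ & C$^\dagger$ & C$^\dagger$ & C$^\dagger$ & C$^\dagger$\\
Co-liveness & C & C & C & C & \textbf{U} & \textbf{U} & C\\
\bottomrule
\end{tabular}
\medskip
\caption{Deciding whether a nondeterministic automaton belongs to a class. C means \PSpace-complete, U means undecidable, and ``yes'' means that every automaton belongs. Entries marked $\dagger$ are from~\cite{BHMS25}. The bold entries are Theorems~\ref{thm:safety}, \ref{thm:pspace}, \ref{thm:colive}, and~\ref{thm:response}.}
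\label{tbl}
\end{table}

\section{Quantitative Properties and Automata}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet. We write $w_t$ for the prefix of length $t$ of a word $w$. A \emph{lasso} is a word $uy^\omega$ with $y$ nonempty. A \emph{property} is a function $\varPhi\colon\Sigma^\omega\to\DD$ into a complete lattice; real-valued properties are viewed in the extended reals. Let $\top_\varPhi$ and $\bot_\varPhi$ be the supremum and the infimum of the values of $\varPhi$, and let
\[
\safe{\varPhi}(w)=\inf_t\sup_{w'}\varPhi(w_tw'),\qquad
\cosafe{\varPhi}(w)=\sup_t\inf_{w'}\varPhi(w_tw').
\]
We use the characterizations in~\cite[\S3, \S5]{BHMS25} as definitions. The property $\varPhi$ is
\begin{itemize}
\item \emph{safe} if $\varPhi=\safe{\varPhi}$, and \emph{co-safe} if $\varPhi=\cosafe{\varPhi}$;
\item \emph{live} if $\varPhi(w)<\safe{\varPhi}(w)$ whenever $\varPhi(w)<\top_\varPhi$;
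\item \emph{co-live} if $\varPhi(w)>\cosafe{\varPhi}(w)$ whenever $\varPhi(w)>\bot_\varPhi$.
\end{itemize}
For $\Val\in\{\Inf,\Sup,\LimInf,\LimSup\}$ and $\pi\colon\Sigma^*\to\DD$, the \emph{$\Val$-property} $(\pi,\Val)$ maps $w$ to $\Val(\pi(w_0)\pi(w_1)\cdots)$. Here $\LimInf(x_0x_1\cdots)=\sup_k\inf_{t\ge k}x_t$, and $\LimSup$ is dual. An \emph{obligation} is a property that is both a $\LimInf$- and a $\LimSup$-property.

A \emph{$\Val$-automaton} $\A$ has a finite set $Q$ of states, an initial state $\iota$, and finitely many transitions, each carrying a letter and a rational weight written in binary. Every state has a transition on every letter. The value $\A(w)$ is the supremum, over the runs on $w$, of $\Val$ applied to the weights of the run. Besides the four functions above, $\Val$ may be a discounted sum $\DSum$, or $\LimInfAvg$ or $\LimSupAvg$, the lower and upper limits of the prefix averages. In the last two cases, $\A$ is a \emph{limit-average automaton}. We identify an automaton with the property it expresses.

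A \emph{cycle} is a nonempty closed path, not necessarily simple. A \emph{component} is a strongly connected component that contains a cycle. We need the following known facts.

\begin{prop}[{\cite{BHMS25}; item (5) is \cite[Thm.~4]{CDH10}}]\label{prop:known}\leavevmode
\begin{enumerate}
\item The safety and co-safety properties are the $\Inf$- and $\Sup$-properties, respectively, and all of them are obligations. The least safety property above $\varPhi$ is $\safe{\varPhi}$.
\item All $\Inf$-automata are safe, all $\Sup$-automata are co-safe, and all $\DSum$-automata are both.
\item For a limit-average automaton $\A$, one can construct in \PTime{} a $\LimInf$-automaton for $\safe{\A}$, and also one of the same type as $\A$ that is deterministic if $\A$ is. Moreover, $\A$ is live iff $\safe{\A}$ is the constant $\top_\A$.
\item For all seven value functions, it is \PSpace-complete to decide whether an automaton is constant. The safety check of limit-average automata is \PSpace-hard.
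\item Equivalence of $\LimInf$-automata is in \PSpace.
\end{enumerate}
\end{prop}

A property is \emph{regular} if it has finitely many values and each has an $\omega$-regular preimage. Every $\Inf$-, $\Sup$-, $\LimInf$-, or $\LimSup$-automaton is regular. Since a nonempty $\omega$-regular language contains a lasso, \emph{two regular properties that agree on all lassos are equal}.

\section{The Quantitative Safety-Progress Hierarchy}\label{sec:hierarchy}

Every $\LimInf$-property is a countable supremum of $\Inf$-properties~\cite[\S4.2]{BHMS25}. We start by proving the converse for total orders.

\begin{thm}\label{thm:chain}
Over a totally-ordered value domain, every countable supremum of $\Inf$-properties is a $\LimInf$-property.
\end{thm}
\begin{proof}
Let $\varPhi=\sup_j\varPhi_j$ with $\varPhi_j=(\pi_j,\Inf)$. Replace $\pi_j(u)$ by $\max_{i\le j}\min_{u'\preceq u}\pi_i(u')$. As the order is total, this replaces $\varPhi_j$ by $\max_{i\le j}\varPhi_i$ and preserves $\varPhi$. We may thus assume that $\pi_j(u)$ is nondecreasing in $j$ and nonincreasing as $u$ is extended.

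Enumerate as $(k_m,r_m)_{m\in\mathbb N}$ all pairs of a natural number and one of the countably many values $\pi_j(u)$. Call $m$ a \emph{$j$-witness} at $u$ if
\[
\pi_j(u)\le r_m<\pi_{k_m}(u).
\]
Let $m_j(u)$ be the least $j$-witness at $u$, or $\infty$ if there is none. We say that $j$ \emph{fires} at $u$ if $|u|=j$, or if $|u|>j$ and the last letter of $u$ changes the value of $m_j$. Define $\pi(u)=\pi_j(u)$ for the least $j$ that fires at $u$. Fix $w$ and let $\ell=\liminf_t\pi(w_t)$. We show that $\ell=\varPhi(w)$.

Suppose that $\varPhi_j(w)<\varPhi(w)$. Then $\pi_j(w_t)<\varPhi_k(w)$ for some $k$ and $t$, so the index of the pair $(k,\pi_j(w_t))$ is a $j$-witness at all positions from $t$ on. The positions at which a given index is a $j$-witness form an interval. Hence $m_j(w_t)$ stabilizes, and $j$ fires only finitely often. Consequently, if $\varPhi_j(w)<\varPhi(w)$ for all $j<i$, then $\pi(w_t)\ge\pi_i(w_t)\ge\varPhi_i(w)$ for all large $t$. The supremum of $\varPhi_i(w)$ over such $i$ is $\varPhi(w)$, so $\ell\ge\varPhi(w)$.

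For the other inequality, suppose first that some $j$ satisfies $\pi(w_t)\le\pi_j(w_t)$ for infinitely many $t$. Then $\ell\le\varPhi_j(w)\le\varPhi(w)$. This case applies if $j$ fires infinitely often. It also applies if $m_j(w_t)=\infty$ infinitely often, because $m_j(u)=\infty$ implies $\pi_k(u)\le\pi_j(u)$ for all $k$.

Otherwise, each $j$ fires for the last time at some position $t_j\ge j$, and from $t_j$ on, $m_j$ is a finite constant $m$. Then $r_m\le\varPhi_{k_m}(w)$, and therefore
\[
\pi(w_{t_j})\le\pi_j(w_{t_j})\le r_m\le\varPhi(w).
\]
The positions $t_j$ are unbounded, so again $\ell\le\varPhi(w)$.
\end{proof}

Over general lattices, the conjecture fails already for two properties.

\begin{prop}\label{prop:lattice}
There are a value domain and two $\Inf$-properties over it whose maximum is not a $\LimInf$-property.
\end{prop}
\begin{proof}
Let $\Sigma=\{a,b\}$. Let $\DD$ consist of $\top=(\Sigma^\omega,\Sigma^\omega)$ and all pairs $(X,Y)$ of subsets of $\Sigma^\omega$ in which $X$ or $Y$ is finite, ordered by componentwise inclusion. This family is closed under intersections, so it is a complete lattice. Let $\pi_1(u)=(u\Sigma^\omega,\emptyset)$ and $\pi_2(u)=(\emptyset,u\Sigma^\omega)$. The maximum of $(\pi_1,\Inf)$ and $(\pi_2,\Inf)$ is $\varPhi(w)=(\{w\},\{w\})$.

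Suppose that $\varPhi=(\pi,\LimInf)$. Only finitely many elements lie below $\varPhi(w)$, so there is $k(w)$ with $\pi(w_t)\ge\varPhi(w)$ for all $t\ge k(w)$. Since $\Sigma^\omega$ is uncountable, the set $W=\{w\mid k(w)=k\}$ is infinite for some $k$. By K\"onig's lemma, some word $w'$ shares each of its prefixes with infinitely many words of $W$. For $t\ge k$, both components of $\pi(w'_t)$ are then infinite, so $\pi(w'_t)=\top$. Hence $\varPhi(w')=\top$, a contradiction.
\end{proof}

This example also shows that the closure of safety under $\max$, stated in~\cite[\S3]{BHMS25} for all domains, needs a hypothesis such as totality of the order. Over the reals, the second level has a topological description.

\begin{prop}[{\cite[Thm.~2.1]{EFKNPP}}]\label{prop:borel}
A real-valued property $\varPhi$ is a $\LimSup$-property iff every set $\{\varPhi\ge r\}$ is $G_\delta$. Dually, it is a $\LimInf$-property iff every set $\{\varPhi>r\}$ is $F_\sigma$.
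\end{prop}

This gives the two ``yes'' entries of Table~\ref{tbl} that do not follow from Proposition~\ref{prop:known}.

\begin{prop}\label{prop:always}
Every $\LimInf$- or $\LimInfAvg$-automaton $\A$ is a $\LimInf$-property.
\end{prop}
\begin{proof}
Let $F_{s,k}$ be the set of words with a run whose weights (resp.\ prefix averages) are at least $s$ from position $k$ on. It is closed, being the projection of a compact set of runs. The set $\{\A>r\}$ is the union of the sets $F_{s,k}$ over all $k$ and all rational $s>r$.
\end{proof}

To exclude properties from the second level, we use the following observation.

\begin{lem}\label{lem:force}
Let $\varPhi$ be real-valued, and let $y,z$ be nonempty words.
\begin{enumerate}
\item If $\varPhi=(\pi,\LimInf)$ and $\varPhi(xy^\omega)<c$, then $\pi(x')<c$ for some $k$ and $x\prec x'\preceq xy^k$. The dual statement holds for $\LimSup$.
\item If $\varPhi(uxy^\omega)=\alpha<\beta=\varPhi(uxz^\omega)$ for all $x\in\{y,z\}^*$, then $\varPhi$ is not an obligation.
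\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is immediate. For (2), suppose that $\varPhi=(\pi,\LimInf)=(\pi',\LimSup)$, and let $\alpha<c<c'<\beta$. Starting from $u$, alternately append copies of $y$ until $\pi<c$ at a new prefix, and copies of $z$ until $\pi'>c'$ at a new prefix. The value of the resulting word is at most $c$ and at least $c'$, which is impossible.
\end{proof}

\section{Subroutine: Envelopes of Limit-Average Automata}\label{sec:envelopes}

Let $\A$ be a limit-average automaton with least weight $\mu$. For a component $K$, let $\lambda(K)$ be the highest mean weight of a cycle in $K$; it is attained by a simple cycle. Subtract $\lambda(K)$ from the weights in $K$, so that no cycle is positive. Fix a state of $K$, and let $h(q)$ be the highest resulting weight of a path from this state to $q\in K$. A transition of weight $x$ from $p$ to $q$ inside $K$ satisfies
\[
x\le\lambda(K)+h(q)-h(p).
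\]
We call it \emph{tight} if equality holds. Transitions outside components are not tight. Summing the inequality along a path gives two facts:
\begin{itemize}
\item a cycle in $K$ has mean $\lambda(K)$ iff all its transitions are tight;
\item a run that ends up in $K$ has value at most $\lambda(K)$, with equality if it is eventually tight.
\end{itemize}

\begin{defi}[Envelopes]
The \emph{envelopes} $\A^\uparrow$ and $\A^\downarrow$ are the $\LimInf$-automata obtained by reweighting $\A$ as follows. In $\A^\uparrow$, every transition inside a component $K$ has weight $\lambda(K)$. In $\A^\downarrow$, every tight transition inside $K$ has weight $\lambda(K)$. All other transitions have weight $\mu$.
\end{defi}

Both envelopes can be computed in \PTime, using Karp's algorithm~\cite{Kar78} for $\lambda$ and the Bellman--Ford algorithm for $h$. The next lemma shows that the equation $\A=\A^\uparrow$ is equivalent to an $\omega$-regular condition.

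\begin{lem}\label{lem:env}
For every limit-average automaton $\A$, the following hold.
\begin{enumerate}
\item $\A^\downarrow\le\A\le\A^\uparrow\le\safe{\A}$.
\item If $w$ is a lasso and $\A(w)=\A^\uparrow(w)$, then $\A^\downarrow(w)=\A^\uparrow(w)$.
\item $\A=\A^\uparrow$ iff $\A^\downarrow=\A^\uparrow$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider a run on $w$ that ends up in $K$. Its value in $\A^\uparrow$ is $\lambda(K)$. Its value in $\A^\downarrow$ is $\lambda(K)$ if it is eventually tight, and $\mu$ otherwise. Its value in $\A$ lies between these two. Moreover, every prefix of the run can be continued to a cycle of mean $\lambda(K)$, so $\lambda(K)\le\safe{\A}(w)$.

(2) The runs on $w$ are the paths of a finite graph, the product of $\A$ with the lasso. For either value function, $\A(w)$ is the highest mean of a reachable cycle in this graph. So $\A(w)$ is attained by a run that eventually repeats a cycle in some component $K$ of $\A$. We have
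\[
\A(w)\le\lambda(K)\le\A^\uparrow(w)=\A(w).
\]
Thus the cycle has mean $\lambda(K)$ and is tight, which gives $\A^\downarrow(w)\ge\lambda(K)=\A^\uparrow(w)$.

(3) If $\A=\A^\uparrow$, then the envelopes agree on all lassos by (2). They are regular, so they are equal. The converse follows from (1).
\end{proof}

\section{Safety of Quantitative Automata}\label{sec:safety}

We can now close the gap in the safety check, without any determinization.

\begin{thm}\label{thm:safety}
A limit-average automaton $\A$ is safe iff $\A^\downarrow=\safe{\A}$. Deciding whether a $\LimInfAvg$- or $\LimSupAvg$-automaton is safe is \PSpace-complete.
\end{thm}
\begin{proof}
If $\A^\downarrow=\safe{\A}$, then $\A=\safe{\A}$ by Lemma~\ref{lem:env}(1). Conversely, if $\A=\safe{\A}$, then $\A=\A^\uparrow$ by Lemma~\ref{lem:env}(1), and so $\A^\downarrow=\A^\uparrow=\safe{\A}$ by Lemma~\ref{lem:env}(3).

Both $\A^\downarrow$ and $\safe{\A}$ are given by $\LimInf$-automata constructible in \PTime. The upper and lower bounds follow from Proposition~\ref{prop:known}(3)--(5).
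\end{proof}

\section{Co-Safety and the Second Level}\label{sec:cosafety}

We first prove the lower bounds, then treat the value functions other than the limit averages, and finally the limit averages.

\begin{lem}\label{lem:hard}
Every problem marked \textup{C} in Table~\ref{tbl}, outside the rows for safety and liveness, is \PSpace-hard.
\end{lem}
\begin{proof}
By definition, a co-safety property is co-live iff it is constant. So the co-liveness of $\Sup$- and $\DSum$-automata is \PSpace-complete by Proposition~\ref{prop:known}(2) and (4).

For the other five value functions, we adapt the reduction from NFA universality in~\cite[\S7]{BHMS25}. Let $\mathcal N$ be a complete NFA over $\{a,b\}$, without loss of generality with a nonempty language. Let $\G$ be a fixed $\Val$-automaton over $\{a,b,\#\}$ with weights in $\{0,1\}$. The automaton $\A$ simulates $\mathcal N$ with weight $1$. On $\#$, again with weight $1$, it moves from accepting states to a sink with loops of weight $1$, and from the other states to the initial state of $\G$.

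If $\mathcal N$ is universal, then $\A$ is the constant $1$, which belongs to every class. Otherwise, some word $u$ satisfies $\A(u\#w)=\G(w)$ for all $w$. The classes of $\Sup$-, $\LimInf$-, and $\LimSup$-properties are closed under fixing a prefix, so $\A$ lies outside each such class that $\G$ lies outside.

Let $\G$ have one state, with weight $1$ on $a$ and $0$ on the other letters. For $\Inf$, it is not co-safe, as $\G(a^\omega)=1$ and $\G(a^kb^\omega)=0$ for all $k$. For the four limit functions, it is not an obligation by Lemma~\ref{lem:force}(2), and hence not co-safe. For $\LimInf$ and $\LimInfAvg$, it is a $\LimInf$-property and thus not a $\LimSup$-property; the reverse holds for $\LimSup$ and $\LimSupAvg$.

The same $\G$ works for co-liveness. If $\mathcal N$ is not universal, then $\bot_\A=0$, while $\A$ is constantly $1$ after $u'\#$ for any word $u'$ accepted by $\mathcal N$. So $\A$ is not co-live.

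It remains to treat $\LimSup$-properties for $\Val=\LimSup$. Here we let $\G$ be a nondeterministic B\"uchi automaton for $\{a,b,\#\}^*a^\omega$. It expresses the same property as the one-state $\LimInf$-automaton above, which is not a $\LimSup$-property.
\end{proof}

\begin{prop}\label{prop:basic}
Every problem marked \textup{C} in Table~\ref{tbl} for $\Inf$, $\Sup$, $\LimInf$, $\LimSup$, or $\DSum$ is in \PSpace.
\end{prop}
\begin{proof}
Safety and liveness are covered by~\cite{BHMS25}, and $\DSum$ by the previous proof. In the other cases, every value of $\A$ is one of its weights. For a weight $v$, the language $L_v=\{\A\ge v\}$ has a B\"uchi automaton of polynomial size. Hence it has a deterministic parity automaton whose states and transitions can be computed on the fly in polynomial space~\cite{Pit07}.

As $\A$ has finitely many values, it is co-safe iff every $L_v$ is open. By Proposition~\ref{prop:borel}, it is a $\LimSup$-property (resp.\ $\LimInf$-property) iff every $L_v$ is $G_\delta$ (resp.\ $F_\sigma$). Landweber's criteria~\cite{Lan69} express these conditions through the reachable cycles of the parity automaton. The language is open iff no rejecting cycle is reachable from an accepting one. It is $G_\delta$ iff no accepting cycle has its states contained in a rejecting one, and dually for $F_\sigma$. A violation consists of two cycles that can be guessed on the fly. For containment, it suffices to guess two cycles through a common state and compare their dominant priorities.

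Finally, $\A$ is co-live iff $\{\A=\bot_\A\}$ is dense. Indeed, density implies $\cosafe{\A}=\bot_\A$. Conversely, if no continuation of $u$ has value $\bot_\A$, then a continuation of least value violates co-liveness. Unless $\A$ is constant, $\{\A=\bot_\A\}$ is the complement of $L_v$ for the least weight $v$ with $L_v\neq\Sigma^\omega$. It is dense iff every reachable state of the parity automaton can reach a rejecting cycle. All these tests are in \PSpace{} by Savitch's theorem.
\end{proof}

\subsection{Loops and Flatness}

Fix a limit-average automaton $\A$ with $n$ states. Let $\delta(S,x)$ be the set of states reached from $S\subseteq Q$ on the word $x$. From now on, $S$ and $S'$ range over the sets of the form $\delta(\{\iota\},u)$, which are the states of the \emph{subset automaton}.

A \emph{loop} is a pair $(S,y)$ with $y$ nonempty and $\delta(S,y)=S$. Its \emph{value} is $\val(S,y)=\A(uy^\omega)$, where $\delta(\{\iota\},u)=S$. The choice of $u$ is irrelevant, because limit averages ignore finite prefixes. Every lasso can be written in this form.

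The example in the introduction is co-safe, but its upper envelope is the constant $1$. To obtain a finer envelope, we use the \emph{augmented automaton} $\Pa$. Its states are the pairs $(S,q)$ with $q\in S$, and its initial state is $(\{\iota\},\iota)$. Each transition of $\A$ from $q$ to $q'$ on $\sigma$ yields a transition of the same weight from $(S,q)$ to $(\delta(S,\sigma),q')$. All states of $\Pa$ are reachable, and $\Pa$ is equivalent to $\A$.

\begin{defi}[Flatness and defects]
The automaton $\A$ is \emph{flat} if $\A=\Pa^\uparrow$. A \emph{defect} consists of a cycle of $\Pa$ at a state $(S,q)$, labeled by some word $y$, and a second cycle in the same component whose mean exceeds $\val(S,y)$.
\end{defi}

We show that words of exponential length suffice, whether or not $\A$ is flat.

\begin{lem}\label{lem:short}
Let $N=n\cdot4^{n^2}$.
\begin{enumerate}
\item If $\A$ has a defect, then it is not flat. If it is not flat, then it has a defect whose cycles have length at most $N$.
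\item If $\A$ is flat, then every loop $(S,y)$ has the same value as some loop $(S,y')$ with $|y'|\le N$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $S=\delta(\{\iota\},u)$. For a nonempty word $y$, let $E_y$ be the set of pairs $(p,q)$ such that $y$ labels a path of $\Pa$ from $(S,p)$ to $(\delta(S,y),q)$. Define $T_y$ in the same way, using only tight transitions of $\Pa$. The \emph{profile} $(E_y,T_y)$ determines $\delta(S,y)$. Together with a letter $\sigma$, it therefore determines the profile of $y\sigma$. There are at most $4^{n^2}$ profiles, so each is realized by a nonempty word of length at most $4^{n^2}$.

Let $(S,y)$ be a loop, and write $\lambda(S,q)$ for $\lambda(K)$, where $K$ is the component of $(S,q)$ in $\Pa$. Every run on $uy^\omega$ visits some state $(S,q)$ at the end of infinitely many copies of $y$. Conversely, every state $(S,q)$ is reached on $u$. Hence, with $\mu$ the least weight of $\Pa$,
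\begin{align*}
\Pa^\uparrow(uy^\omega)&=\max\{\lambda(S,q)\mid q\text{ lies on a cycle of }E_y\},\\
\Pa^\downarrow(uy^\omega)&=\max\bigl(\{\mu\}\cup\{\lambda(S,q)\mid q\text{ lies on a cycle of }T_y\}\bigr).
\end{align*}
Both values depend only on the profile. This proves (2).

For (1), a defect gives $\Pa^\uparrow(uy^\omega)\ge\lambda(S,q)>\A(uy^\omega)$, so $\A$ is not flat. Conversely, suppose that $\A$ is not flat. By Lemma~\ref{lem:env}(3), the regular properties $\Pa^\downarrow$ and $\Pa^\uparrow$ differ on some lasso. By the above, they differ on $uy^\omega$ for a loop $(S,y)$ with $|y|\le4^{n^2}$. Lemma~\ref{lem:env}(1) and (2) give
\[
\val(S,y)<\Pa^\uparrow(uy^\omega)=\lambda(S,q)
\]
for some $q$ on a cycle of $E_y$ of length $k\le n$. Thus $y^k$ labels a cycle at $(S,q)$, and $\val(S,y^k)=\val(S,y)$. A simple cycle of mean $\lambda(S,q)$, which has length at most $n2^n\le N$, completes the defect.
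\end{proof}

\subsection{Deciding Co-Safety of Limit-Average Automata}

The classes we want to recognize are determined by the values of loops.

\begin{thm}\label{thm:char}
Let $\A$ be a limit-average automaton, and let $(S,y)$ and $(S',z)$ range over its loops.
\begin{enumerate}
\item $\A$ is an obligation iff $\val(S,y)=\val(S',z)$ whenever $S$ and $S'$ are reachable from each other in the subset automaton.
\item $\A$ is co-safe iff $\val(S,y)\le\val(S',z)$ whenever $S'$ is reachable from $S$.
\item A $\LimSupAvg$-automaton $\A$ is a $\LimInf$-property iff it is flat.
\end{enumerate}
\end{thm}
\begin{proof}
Throughout, $u$ is a word leading to $S$. Note that a defect violates the conditions in both (1) and (2). Indeed, if its second cycle starts at $(S',q')$ and is labeled $z$, then $S$ and $S'$ are reachable from each other and $\val(S',z)>\val(S,y)$.

(1) Suppose that $\A$ is an obligation. By Lemma~\ref{lem:force}(2), all loops at the same set have the same value. If $S\ne S'$, with $\delta(S,x)=S'$ and $\delta(S',x')=S$, then $\val(S,xx')=\val(S',x'x)$, since $u(xx')^\omega=ux(x'x)^\omega$. This proves the condition.

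Conversely, assume the condition. Then $\A$ has no defect, so it is flat and hence regular. Let $\pi(x)$ be the common value of the loops in the component of $\delta(\{\iota\},x)$ in the subset automaton, or $0$ if this set lies on no cycle. Along every word, $\pi$ is eventually constant. Its limit is a regular property that agrees with $\A$ on lassos. Hence
\begin{equation}\label{eq:limit}
\A(w)=\lim_t\pi(w_t)\quad\text{for all }w\in\Sigma^\omega,
\end{equation}
and $\A$ is an obligation.

(2) Suppose that $\A$ is co-safe and $\delta(S,x)=S'$. Every word $uy^kxz^\omega$ has value $\val(S',z)$. Hence $\val(S,y)=\cosafe{\A}(uy^\omega)\le\val(S',z)$.

Conversely, the condition in (2) implies the one in (1), so \eqref{eq:limit} holds. Given $w$, choose $t$ such that the subset automaton has entered its final component after $w_t$. On any continuation of $w_t$, it ends up in a component reachable from that one. By \eqref{eq:limit} and the condition, $\A(w_tw')\ge\A(w)$ for all $w'$. So $\A$ is co-safe.

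(3) A flat automaton is equivalent to a $\LimInf$-automaton, so Proposition~\ref{prop:always} applies. Now suppose that $\A=(\pi,\LimInf)$ has a defect, with first cycle at $(S,q)$ labeled $y$. By repeating the second cycle often enough, we obtain a cycle at $(S,q)$ with some label $z$ and mean $\beta>\val(S,y)$. Choose $c$ and $c'$ with $\val(S,y)<c<c'<\beta$.

We construct a word $w=uy^{k_1}z^{l_1}y^{k_2}z^{l_2}\cdots$ and a run on it that reaches $(S,q)$ on $u$ and then follows the two cycles. Every $x\in u\{y,z\}^*$ satisfies $\A(xy^\omega)=\val(S,y)<c$. By Lemma~\ref{lem:force}(1), we can choose $k_i$ so that $\pi<c$ at a new prefix. We then choose $l_i$ so large that the average weight of the run so far exceeds $c'$. Thus $\liminf_t\pi(w_t)\le c$, while the $\LimSupAvg$ value of the run is at least $c'$, a contradiction.
\end{proof}

It remains to test these conditions in polynomial space.

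\begin{thm}\label{thm:pspace}
The following problems are \PSpace-complete: whether a limit-average automaton is co-safe; whether it is an obligation; whether a $\LimInfAvg$-automaton is a $\LimSup$-property; and whether a $\LimSupAvg$-automaton is a $\LimInf$-property.
\end{thm}
\begin{proof}
Hardness is Lemma~\ref{lem:hard}. By Proposition~\ref{prop:always}, the third problem is a case of the second.

If condition (1) or (2) of Theorem~\ref{thm:char} fails, then it fails on two loops of length at most $N$. If $\A$ is not flat, such loops come from the defect in Lemma~\ref{lem:short}(1). If $\A$ is flat, we shorten a violating pair by Lemma~\ref{lem:short}(2). For the last problem, a negative instance is witnessed by a defect with cycles of length at most $N$.

These witnesses can be guessed and checked in polynomial space. Scale the weights to integers. To guess a loop $(S,y)$, generate $y$ letter by letter. Store only its length, the set $\delta(S,y)$, and the matrix $M$ in which $M[p,q]$ is the highest weight of a path from $p$ to $q$ on $y$, or $-\infty$ if there is none. Since $|y|\le N$, all entries have polynomially many bits.

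Once $\delta(S,y)=S$, the value $\val(S,y)$ is the highest cycle mean of the graph on $S$ with edge weights $M$, divided by $|y|$. Moreover, $y$ labels a cycle of $\Pa$ at $(S,q)$ iff $M[q,q]>-\infty$. The second cycle of a defect, and all required paths in the subset automaton and in $\Pa$, are guessed one step at a time. Savitch's theorem concludes the proof.
\end{proof}

\section{Co-Liveness and Undecidability}\label{sec:coliveness}

The three remaining problems are undecidable, and one construction serves for all of them.

A \emph{two-counter machine} $\mathcal M$ is a finite graph with an initial and a final vertex. Each edge carries an operation $\mathit{inc}_i$, $\mathit{dec}_i$, or $\mathit{zero}_i$, with $i\in\{1,2\}$. Let $\Gamma$ be the set of edges, and let $R\subseteq\Gamma^*$ be the regular set of paths from the initial to the final vertex. For a word $x$, let $c_i(x)$ be the number of $\mathit{inc}_i$-edges in $x$ minus the number of $\mathit{dec}_i$-edges.

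A word $u\in R$ is a \emph{halting computation} if, for both $i$, every prefix $x$ of $u$ satisfies $c_i(x)\ge0$, and also $c_i(x)\le0$ whenever $x=u$ or $x$ ends with a $\mathit{zero}_i$-edge. It is undecidable whether $\mathcal M$ \emph{halts}, that is, has a halting computation~\cite{Min67}.

We define an automaton $\B$ over $\Gamma\cup\{\#_0,\#_1\}$, and call the two new letters \emph{separators}. Its states are those of a complete DFA for $R$, four \emph{counting states} $(i,s)$ with $i\in\{1,2\}$ and $s=\pm1$, and an \emph{idle state}. The initial state is that of the DFA. It and the counting states are the \emph{start states}. The transitions are as follows.
\begin{itemize}
\item On $\sigma\in\Gamma$, the DFA moves with weight $0$, and the idle state loops with weight $0$.
\item On $\sigma\in\Gamma$, the state $(i,s)$ loops with weight $s\cdot c_i(\sigma)$. If $s=-1$ or $\sigma$ is a $\mathit{zero}_i$-edge, it may instead move to the idle state with the same weight.
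\item On a separator, every state can move to every start state. The weight is $0$ from the nonaccepting states of the DFA, and $-1$ from all other states.
\end{itemize}

\begin{lem}\label{lem:machine}
Read $\B$ as a $\LimInfAvg$- or a $\LimSupAvg$-automaton. If $u$ is a halting computation, then $\B\le-1/(|u|+1)$ on $\{u\#_0,u\#_1\}^\omega$. If $\mathcal M$ does not halt, then $\B\ge0$ everywhere.
\end{lem}
\begin{proof}
A \emph{block} is a word $u\in\Gamma^*$ followed by a separator. Consider the paths on it from the start states. The path through the DFA has weight $-1$ if $u\in R$, and $0$ otherwise. The paths from $(i,s)$ have the weights $s\cdot c_i(x)-1$, where $x$ is $u$ or a prefix on whose last letter the move to the idle state is allowed. So all paths have weight at most $-1$ if $u$ is a halting computation, and some path has weight at least $0$ otherwise. The first claim follows.

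Suppose that $\mathcal M$ does not halt. Split a word into blocks, followed possibly by an infinite block without a separator. Call a block starting at position $p\ge0$ \emph{long} if its length exceeds $\sqrt p$; the first block is long. Take the run that uses the DFA on long blocks and a path of nonnegative weight on all other blocks. After $t$ letters, its weight is at least $-k(t)-\sqrt t$, where $k(t)$ is the number of long blocks completed so far. For every $L$, only finitely many long blocks are shorter than $L$, so $k(t)=o(t)$. The run therefore has nonnegative value under both value functions.
\end{proof}

\begin{thm}\label{thm:colive}
Co-liveness is undecidable for $\LimInfAvg$-automata and for $\LimSupAvg$-automata.
\end{thm}
\begin{proof}
Obtain $\A$ from $\B$ by adding a letter $\$$ that leads from every state to a new sink. All new transitions have weight $0$, so every word containing $\$$ has value $0$.

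If $\mathcal M$ does not halt, then $\bot_\A=0$ and $\cosafe{\A}$ is the constant $0$, so $\A$ is co-live. If $\mathcal M$ halts, then $\bot_\A<0=\A(\$^\omega)=\cosafe{\A}(\$^\omega)$, so $\A$ is not co-live.
\end{proof}

For the last problem, we need to know the position of $\B$ in the hierarchy.

\begin{lem}\label{lem:limsup}
The $\LimSupAvg$-automaton $\B$ is a $\LimSup$-property.
\end{lem}
\begin{proof}
For nonempty $x$, let $\pi(x)$ be the highest average weight of a finite run on $x$. Fix $w$ and let $\ell=\limsup_t\pi(w_t)$. Clearly $\B(w)\le\ell$, with equality if $w$ has no separator, as there is then only one run. We show that $\B(w)\ge\ell$ in the other cases.

Suppose that $w$ has infinitely many separators. We build a run in stages. At stage $k\ge1$, we have a run on a prefix $w_p$ that is followed by a separator. Choose $t>k(p+1)$ with $\pi(w_t)>\ell-1/k$, and an optimal run on $w_t$. Our run can join it on that separator and follow it up to position $t$. All weights lie in $[-1,1]$, so we lose at most $2(p+1)$, and our average at position $t$ exceeds $\ell-3/k$. We then continue arbitrarily up to the next separator. The resulting run has value at least $\ell$.

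Suppose that the last separator of $w$ is the final letter of $w_p$. Let
\[
\beta=\max\Bigl(0,\ \max_{i,s}\,\limsup_m\frac{s\cdot c_i(w_m)}{m}\Bigr).
\]
The runs that stay in the DFA or in a counting state after $w_p$ show that $\B(w)\ge\beta$. Between positions $p$ and $t$, any run collects weight $0$ or $s\cdot(c_i(w_m)-c_i(w_p))$ for some $i$, $s$, and $m\le t$. As $\beta\ge0$, for every $\varepsilon>0$ this is at most $(\beta+\varepsilon)t+O(1)$. Hence $\ell\le\beta$.
\end{proof}

\begin{thm}\label{thm:response}
It is undecidable whether a $\LimSupAvg$-automaton is a $\LimSup$-property.
\end{thm}
\begin{proof}
Let $\mathcal F(w)=0$ if $w$ contains finitely many $\#_1$, and $\mathcal F(w)=-1$ otherwise. A $\LimSupAvg$-automaton expresses $\mathcal F$ by waiting with weight $-1$ and then moving to a state with loops of weight $0$, from which $\#_1$ leads to a sink of weight $-1$. An initial nondeterministic choice gives an automaton $\A=\max(\B,\mathcal F)$.

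If $\mathcal M$ does not halt, then $\A=\B$ by Lemma~\ref{lem:machine}, and this is a $\LimSup$-property by Lemma~\ref{lem:limsup}.

Suppose that $u$ is a halting computation and that $\A=(\pi,\LimSup)$. Let $\varepsilon=1/(|u|+1)$. On $\{u\#_0,u\#_1\}^\omega$, the value of $\A$ is $0$ for words with finitely many $\#_1$, and at most $-\varepsilon$ for the others. Using Lemma~\ref{lem:force}(1), alternately append copies of $u\#_0$ until $\pi>-\varepsilon/2$ at a new prefix, and one copy of $u\#_1$. The resulting word has value at least $-\varepsilon/2$ and at most $-\varepsilon$, a contradiction.
\end{proof}

\section{Safety-Liveness Decompositions of Deterministic Automata}\label{sec:decomp}

Every limit-average automaton is the minimum of a safe automaton and a live one. It is asked in~\cite[\S9.2]{BHMS25} whether both can be deterministic when the given automaton is. We characterize when this is possible. A \emph{bottom component} is a reachable component that no transition leaves. It is \emph{uniform} if all its cycles have the same mean.

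\begin{thm}\label{thm:decomp}
For a deterministic limit-average automaton $\A$, the following are equivalent.
\begin{enumerate}
\item $\A=\min(\B,\C)$ for a safe $\B$ and a live $\C$, both deterministic automata of the same type as $\A$.
\item $\A=\min(\varPsi,\C)$ for some safety property $\varPsi$ and some live deterministic limit-average automaton $\C$.
\item Every bottom component $K$ of $\A$ with $\lambda(K)<\top_\A$ is uniform.
\end{enumerate}
Condition (3) is decidable in \PTime, and the decomposition in (1) can then be constructed in \PTime.
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (3). Let $\B=\safe{\A}$, and obtain $\C$ from $\A$ by giving weight $\top_\A$ to all transitions in uniform bottom components. Then $\top_\C=\top_\A$, and every reachable state of $\C$ can reach a cycle of this mean, so $\C$ is live. If the run on $w$ enters a uniform bottom component, then $\A(w)=\B(w)\le\C(w)$. Otherwise, $\A(w)=\C(w)\le\B(w)$. This proves (1). The complexity claims follow by computing the highest and lowest cycle means of each component.

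Now assume (2), and suppose that a bottom component $K$ with $\theta=\lambda(K)<\top_\A$ is not uniform. Take a bottom component $H$ of the product of $\A$ and $\C$ whose $\A$-states lie in $K$. Since $\C$ is live and $\C\ge\A$, the component $H$ has a cycle with $\C$-mean $\top_\C\ge\top_\A>\theta$. The $\A$-mean of this cycle is at most $\theta$. By steering $\A$ to a cycle of $K$ with mean below $\theta$ and repeating it, we also find a cycle of $H$ with $\A$-mean below $\theta$.

Form a cycle of $H$ from $mk$ copies of the first cycle, $k$ copies of the second, and fixed connecting paths. If we choose first $m$ and then $k$ large enough, its $\C$-mean exceeds $\theta$ and its $\A$-mean is below $\theta$. Let $w$ be a lasso that reaches this cycle and repeats it. Then $\C(w)>\theta$, and $\varPsi(w)\ge\safe{\A}(w)=\theta$ by Proposition~\ref{prop:known}(1). But $\A(w)<\theta$, contradicting (2).
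\end{proof}

Three states suffice for a negative answer. Let the initial state move on $a$ to a sink with loops of weight $2$, and on $b$ to a sink with weight $1$ on $a$ and weight $0$ on $b$. The second sink violates condition (3).

\section{Conclusions}

The safety of limit-average automata is \PSpace-complete, as is their co-safety. Both results rest on one fact: when such an automaton attains its upper envelope on all lassos, it attains it everywhere and is regular. Liveness and co-liveness behave differently, the first being \PSpace-complete and the second undecidable.

Together with~\cite{BHMS25}, our results settle every entry of Table~\ref{tbl}. We have not determined the exact degrees of unsolvability of the three undecidable entries. It also remains to identify the partially-ordered domains to which Theorem~\ref{thm:chain} extends.

\end{document}
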